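\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{bm}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\E{{\mathcal E}}
\def\T{{\mathcal T}}
\def\W{{\mathcal W}}
\def\a{\bm{a}}
\def\m{\bm{m}}
\def\rhosup{\overline{\rho}}
\def\rhoinf{\underline{\rho}}
\DeclareMathOperator{\height}{ht}

\begin{document}
\title[Global densities for Weierstrass models]{An elementary proof of the
global density theorem for Weierstrass models of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cremona and Sadek on the densities,
by height, of integral Weierstrass equations that are minimal, are
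semistable, or have square-free discriminant. It uses neither Tate's
Algorithm, nor $p$-adic measure, nor the Ekedahl Sieve, and needs no separate
calculation at $2$ or~$3$. The factor $\zeta(10)$ comes from a global
bijection which almost preserves height. As a result it relates minimal
models to all integral models for every set of elliptic curves over~$\Q$,
whether or not the set is defined by local conditions. The other factors come
from one count modulo~$p^2$ and one tail estimate in two variables.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives an elementary proof of the main theorem of Cremona and
Sadek~\cite{CS} on the global densities of Weierstrass equations. We begin
with a count at a single prime, continue with two general results on
densities, and then read off the theorem.

Identify the equation
\[
E_{\a}:\quad y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
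\]
with the vector $\a=(a_1,a_2,a_3,a_4,a_6)$, and let $\W=\Z^5$ be the set of
integral equations. The \emph{height} of $\a\in\Q^5$ is
$\height(\a)=\max_i|a_i|^{1/i}$. For $A\subseteq\W$, write $A(X)$ for the
number of elements of $A$ of height at most~$X$, so that
$\W(X)\sim32X^{16}$. The \emph{density} of $A$ is
\[
\rho(A)=\lim_{X\to\infty}A(X)/\W(X),
\]
if the limit exists. The upper and lower limits are written $\rhosup(A)$
and~$\rhoinf(A)$. Throughout, ``minimal'' means globally minimal.

\begin{thm}[{Cremona--Sadek \cite[Theorem 1.1]{CS}}]\label{thm:main}
Let $S$ be a finite set of primes. The minimal models of the following
elliptic curves over~$\Q$ form subsets of $\W$ with the densities shown:
\begin{enumerate}
\item all curves: $1/\zeta(10)$;
\item semistable curves: $1/\zeta(2)$;
\item semistable curves having good reduction at each $p\in S$:
$\zeta(2)^{-1}\prod_{p\in S}\frac{p}{p+1}$;
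\item curves whose minimal discriminant is square-free:
$\prod_p\bigl(1-\frac{2}{p^2}+\frac{1}{p^3}\bigr)$.
\end{enumerate}
In all four cases, the set of all integral models of the same curves has
density $\zeta(10)$ times as large.
\end{thm}

Part (1) and the last sentence require no local calculation. Both follow from
the next statement, in which the set of curves is arbitrary.

\begin{thm}\label{thm:zeta10}
Let $\E$ be any set of isomorphism classes of elliptic curves over~$\Q$. Let
$A\subseteq\W$ consist of their integral models and $B\subseteq A$ of their
minimal models. If either of $A$ and $B$ has a density, then so does the
other, and $\rho(A)=\zeta(10)\rho(B)$.
\end{thm}

The reason is as follows. Every integral model arises in exactly one way from
a minimal model, by a translation with parameters in $[0,1)$ followed by
scaling by an integer $n\ge1$. For each $n$ there are $n^6$ possible
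translations. These change the height by at most~$2$, while scaling multiplies
it by~$n$. Hence $n$ contributes the factor $n^6\cdot n^{-16}$.

What remains, namely parts (2)--(4) for minimal models, involves only
congruences modulo~$p^2$. We count their solutions in
Section~\ref{sec:local}. In Section~\ref{sec:general} we show that these local
densities may be multiplied, and prove Theorem~\ref{thm:zeta10}.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:global}. We assume only
the textbook facts listed in subsection~\ref{subsec:weierstrass} and the bound
$\pi(x)=o(x)$ for the number of primes up to~$x$.

\subsection{Related work}
In \cite{CS}, the local densities are $p$-adic measures. They are found by
following Tate's Algorithm~\cite{Tate} to its end, with an additional argument
for the types~$\mathrm{I}_m$. The passage to global densities uses a local to
global principle for $p$-adic sets with boundary of measure zero, after Poonen
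and Stoll~\cite{PS}, and a weighted form of the sieve of
Ekedahl~\cite{Ekedahl} and Bhargava~\cite{Bhargava}. Square-free discriminants
need a further estimate. Later work in other settings also relies on such
tools: Yao~\cite{Yao} uses Tate's Algorithm and the sieve over function
fields, and Phillips~\cite{Phillips} proves a weighted sieve over number
fields. The method of \cite{CS} gives additional results that we do not
reprove, namely the distributions of Kodaira types, conductor exponents and
Tamagawa numbers, and parts (1)--(3) for heights with other weights.

We have kept three ideas from~\cite{CS}. Singular equations over $\F_p$ are
counted by their singular point, as in \cite[Lemma~5.1]{CS}. The count of
pairs in Lemma~\ref{lem:tail} is the one given for $a^3-b^2$ in
\cite[\S3.3, Example~4]{CS}, where it serves as an illustration; we observe
that it transfers at once to $\W$ and is the only sieve estimate needed.
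Finally, the count $n^6\cdot n^{-16}$ is the global counterpart of the index
computation in \cite[Propositions 2.1 and~2.6]{CS}. For short equations with
square-free discriminant, Baier and Browning~\cite{BB} had earlier obtained an
asymptotic formula by means of exponential sums.

Obtaining $\zeta(10)$ from global scaling is classical when there are no
translations to consider. Brumer~\cite{Brumer} does this for short equations.
For pairs $(c_4,c_6)$ it appears in the heuristics of Brumer and
McGuinness~\cite{BM} and of Watkins~\cite{Watkins}, and in the recent work of
Chan and Koymans \cite[\S4]{CK}. The step added here is the comparison of
heights in Proposition~\ref{prop:decomp}, which lets this argument run
directly on long equations. We have not seen Theorem~\ref{thm:zeta10} stated
elsewhere.

\section{Local densities}\label{sec:local}

\subsection{Weierstrass equations, translations and scalings}
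\label{subsec:weierstrass}
The formulas in this subsection are those of \cite[\S III.1]{Silverman}. Give
$a_i$ weight~$i$. The usual polynomials $b_j$, $c_j$ and $\Delta$ in
$\Z[a_1,a_2,a_3,a_4,a_6]$ are homogeneous of weights $j$, $j$ and~$12$, and
\begin{equation}\label{eq:c4c6}
\begin{gathered}
c_4=(a_1^2+4a_2)^2-24a_1a_3-48a_4,\qquad
c_6+864a_6\in\Z[a_1,a_2,a_3,a_4],\\
1728\Delta=c_4^3-c_6^2.
\end{gathered}
\end{equation}
Replacing $a_6$ by $a_6+h$ thus fixes $c_4$ and lowers $c_6$ by $864h$, which
gives the identity
\begin{equation}\label{eq:shift}
\Delta(a_1,a_2,a_3,a_4,a_6+h)=\Delta(\a)+c_6(\a)h-432h^2.
\end{equation}
In particular, given $a_1,\dots,a_4\in\Z$, at most two values of $a_6$ make
$\Delta$ vanish. So the equations with $\Delta=0$ have density zero.

The substitution $(x,y)\mapsto(x+r,\,y+sx+t)$ defines the \emph{translation}
$\tau=\tau(r,s,t)$. The equation $\a'=\tau\a$ is given by
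\begin{equation}\label{eq:transl}
\begin{aligned}
a_1'&=a_1+2s,\\
a_2'&=a_2-sa_1+3r-s^2,\\
a_3'&=a_3+ra_1+2t,\\
a_4'&=a_4-sa_3+2ra_2-(t+rs)a_1+3r^2-2st,\\
a_6'&=a_6+ra_4+r^2a_2+r^3-ta_3-t^2-rta_1.
\end{aligned}
\end{equation}
It has the same $c_4$, $c_6$ and $\Delta$ as~$\a$, while
\begin{equation}\label{eq:b6b8}
b_6'=b_6+2rb_4+r^2b_2+4r^3,\qquad b_8'=b_8+3rb_6+3r^2b_4+r^3b_2+3r^4.
\end{equation}
The translations with parameters in a ring $R$ form a group $\T(R)$, acting on
the left, with
\begin{equation}\label{eq:law}
\tau(r,s,t)\,\tau(r',s',t')=\tau(r+r',\,s+s',\,t+t'+rs').
\end{equation}
\emph{Scaling} by $u$ is the map $\a\mapsto u\cdot\a=(u^ia_i)_i$. Since the
formulas \eqref{eq:transl} are homogeneous,
\begin{equation}\label{eq:commute}
u\cdot\bigl(\tau(r,s,t)\a\bigr)=\tau(u^2r,us,u^3t)(u\cdot\a).
\end{equation}

We use four standard facts, with references to~\cite{Silverman}.
\begin{itemize}
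\item[(F1)] A Weierstrass cubic over $\F_p$ is singular if and only if
$\Delta=0$. It then has exactly one singular point over $\overline{\F}_p$,
which is affine and, being unique, is defined over~$\F_p$
(Proposition~III.1.4).
\item[(F2)] Two equations $\a,\a'\in\Q^5$ with non-zero discriminant define
isomorphic elliptic curves over $\Q$ if and only if $\a'=u\cdot\tau\a$ for
some $u\in\Q^*$ and $\tau\in\T(\Q)$ (Proposition~III.3.1).
\item[(F3)] Every elliptic curve over $\Q$ has a minimal model, that is, an
integral model whose discriminant divides that of every integral model
(Corollary~VIII.8.3).
\item[(F4)] For a minimal model, the reduction at $p$ is good if and only if
$p\nmid\Delta$, and additive if and only if $p$ divides both $\Delta$
and~$c_4$ (Proposition~VII.5.1).
\end{itemize}
A curve is \emph{semistable} if it has no prime of additive reduction.

\subsection{Densities modulo \texorpdfstring{$p$ and $p^2$}{p and p squared}}
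A residue class modulo $N$ in $\W$ has density $N^{-5}$, as one sees by
counting each coordinate separately. The density of a congruence condition is
therefore the proportion of residue classes satisfying it.

\begin{prop}\label{prop:local}
For every prime $p$,
\[
\rho(p\mid\Delta)=\frac1p,\qquad
\rho(p\mid\Delta\text{ and }p\mid c_4)=\frac1{p^2},\qquad
\rho(p^2\mid\Delta)=\frac2{p^2}-\frac1{p^3}.
\]
\end{prop}

\begin{proof}
First work over $\F_p$. The translation $\tau(r,0,t)$ preserves $c_4$ and maps
the equations singular at $(r,t)$ bijectively to those singular at the origin.
The latter are the $p^2$ equations with $a_3=a_4=a_6=0$. For these,
$c_4=(a_1^2+4a_2)^2$, which vanishes exactly when $z^2+a_1z-a_2=(z-s)^2$ for
some $s\in\F_p$. This happens for $p$ of them, and then $\tau(0,s,0)$ takes
the equation to $(0,0,0,0,0)$. Summing over the $p^2$ points $(r,t)$ and
using~(F1), we find $p^4$ equations with $\Delta=0$, of which $p^3$ have
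$c_4=0$. This proves the first two formulas.

Now let $\a\in\W$ with $p\mid\Delta$. If $p\mid c_4$, we have just seen that
some integral translate of $\a$ has all its coefficients divisible by~$p$. A
monomial of weight $12$ has degree at least~$2$, so $p^2\mid\Delta$. If
$p\nmid c_4$, then $p\nmid c_6$ by~\eqref{eq:c4c6}, so exactly one of the
shifts $h=0,p,\dots,(p-1)p$ makes \eqref{eq:shift} divisible by~$p^2$. Hence
\[
\rho(p^2\mid\Delta)=\frac1{p^2}+\frac1p\Bigl(\frac1p-\frac1{p^2}\Bigr).
\qedhere
\]
\end{proof}

\section{General results on global densities}\label{sec:general}

In this section $X\ge1$, and all implied constants are absolute.

\subsection{Global densities I: congruence conditions at all primes}
For $M\ge2$, let $Z_M$ be the set of $\a\in\W$ such that $p^2\mid\Delta(\a)$
for some prime $p>M$.

\begin{lem}\label{lem:tail}
We have $\rhosup(Z_M)\ll1/M$.
\end{lem}

\begin{proof}
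An element of $Z_M$ of height at most $X$ gives a pair of integers
$(\alpha,\beta)=(c_4,c_6)$ with $|\alpha|\ll X^4$, $|\beta|\ll X^6$ and
$p^2\mid\alpha^3-\beta^2$ for some $p>M$. By~\eqref{eq:c4c6}, an equation is
determined by $(a_1,a_2,a_3,c_4,c_6)$, so each pair arises $O(X^6)$ times. It
remains to count the pairs.

There are $O(X^6)$ pairs with $\alpha=0$ or $\alpha^3=\beta^2$. For the
others, $p^2\le|\alpha^3-\beta^2|$, so $p\le CX^6$ for an absolute
constant~$C$. Fix such a prime $p$, which is odd. If $p\nmid\alpha$, then
$\beta$ lies in at most two classes modulo~$p^2$ for each~$\alpha$. If
$p\mid\alpha$, then $p\mid\beta$, and there are $O(X^4/p)$ choices for
$\alpha$ because $\alpha\ne0$. The number of pairs for this $p$ is therefore
\[
\ll X^4\Bigl(\frac{X^6}{p^2}+1\Bigr)+\frac{X^4}{p}\Bigl(\frac{X^6}{p}+1\Bigr)
\ll\frac{X^{10}}{p^2}+X^4.
\]
Summing over $M<p\le CX^6$ gives
\[
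Z_M(X)\ll X^{12}+X^{16}/M+X^{10}\pi(CX^6),
\]
and the first and last terms are $o(X^{16})$.
\end{proof}

\begin{prop}\label{prop:product}
For each prime $p$, let $U_p\subseteq\W$ be a union of residue classes modulo
a power of~$p$. Suppose that, for all large $p$, the set $U_p$ contains every
equation with $p^2\nmid\Delta$. Then
$\rho\bigl(\bigcap_pU_p\bigr)=\prod_p\rho(U_p)$.
\end{prop}

\begin{proof}
By the Chinese Remainder Theorem, $V_M=\bigcap_{p\le M}U_p$ has density
$\prod_{p\le M}\rho(U_p)$. For large $M$ we have
$V_M\setminus Z_M\subseteq\bigcap_pU_p\subseteq V_M$. Let $M\to\infty$ and
apply Lemma~\ref{lem:tail}.
\end{proof}

\subsection{Global densities II: minimal and non-minimal models}
We start with a standard lemma; the argument is that of
\cite[Proposition~VII.1.3]{Silverman}.

\begin{lem}\label{lem:integral}
If $\tau\in\T(\Q)$ and both $\a$ and $\tau\a$ are integral, then
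$\tau\in\T(\Z)$.
\end{lem}

\begin{proof}
Let $\tau=\tau(r,s,t)$. By \eqref{eq:b6b8} and the rational root theorem, the
denominator of $r$ divides both $4$ and~$3$, so $r\in\Z$. The formulas for
$a_2'$ and $a_6'$ in \eqref{eq:transl} then show that $s$ and $t$ are roots of
monic quadratics over~$\Z$.
\end{proof}

Call $\tau(r,s,t)\in\T(\Q)$ \emph{small} if $r,s,t\in[0,1)$. For each integer
$n\ge1$ put
\[
D_n=\{\tau(r,s,t)\text{ small}: n^2r,\ ns,\ n^3t\in\Z\},
\qquad\text{so that}\quad \#D_n=n^6.
\]

\begin{prop}\label{prop:decomp}
Let $E$ be an elliptic curve over $\Q$. The map
\[
(n,\tau,\m)\longmapsto\a=n\cdot\tau\m
\]
is a bijection from the triples with $n\ge1$, $\tau\in D_n$ and $\m$ a minimal
model of~$E$, to the integral models of~$E$. Moreover,
\begin{equation}\label{eq:height}
\bigl|\height(\a)/n-\height(\m)\bigr|\le2.
\end{equation}
\end{prop}

\begin{proof}
The image of a triple is an integral model of $E$, by \eqref{eq:commute}
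and~(F2). Note also that each coset $\tau\T(\Z)$ in $\T(\Q)$ has exactly one
small element: in~\eqref{eq:law}, smallness of the product determines the
integers $r'$ and $s'$, and then~$t'$.

Let $\a$ be an integral model. By (F2) and (F3), $\a=n\cdot\tau\m$ with
$n\in\Q^*$, $\tau\in\T(\Q)$ and $\m$ minimal. As $(-1)\cdot\m$ is also
minimal, \eqref{eq:commute} allows us to take $n>0$. Since
$n^{12}=\Delta(\a)/\Delta(\m)$ is an integer, so is~$n$. Replacing $(\tau,\m)$
by $(\tau\sigma,\sigma^{-1}\m)$ for a suitable $\sigma\in\T(\Z)$, we may take
$\tau=\tau(r,s,t)$ to be small. Now $\a=\tau(n^2r,ns,n^3t)(n\cdot\m)$, so
$\tau\in D_n$ by Lemma~\ref{lem:integral}. Thus the map is surjective.

For injectivity, $\Delta(\a)$ determines~$n$, since all minimal models of $E$
have the same~$|\Delta|$. If $\tau\m=\tau'\m'$, then
$\tau^{-1}\tau'\in\T(\Z)$ by Lemma~\ref{lem:integral}. As both $\tau$ and
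$\tau'$ are small, $\tau=\tau'$, and so $\m=\m'$.

Finally, apply a translation with $|r|,|s|,|t|\le1$ to a rational equation of
height~$h$. By~\eqref{eq:transl}, the new coefficients are bounded in absolute
value by
\[
h+2,\quad h^2+h+4,\quad h^3+h+2,\quad h^4+h^3+2h^2+2h+5,\quad
h^6+h^4+h^3+h^2+h+2.
\]
So $|a_i'|\le(h+2)^i$ for each~$i$, and the height rises by at most~$2$. This
applies both to a small translation and to its inverse $\tau(-r,-s,rs-t)$.
Since $\height(\a)/n=\height(\tau\m)$, we obtain~\eqref{eq:height}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeta10}]
Partition $A$ into sets $A_n$ according to the value of $n$ in
Proposition~\ref{prop:decomp}. Then $A_1=B$, and
\begin{equation}\label{eq:sandwich}
n^6B(X/n-2)\le A_n(X)\le n^6B(X/n+2).
\end{equation}
As $\W(X)\sim32X^{16}$, it follows that
\[
\rhoinf(A_n)=n^{-10}\rhoinf(B),\qquad\rhosup(A_n)=n^{-10}\rhosup(B).
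\]
If $A_n$ has an element of height at most $X$, then
$n^{12}\le|\Delta|\ll X^{12}$, so $X/n+2\ll X/n$. Hence \eqref{eq:sandwich}
also gives $A_n(X)\ll n^{-10}X^{16}$, uniformly in $n$ and~$X$. This summable
bound allows us to add over $n\ge2$. With $\theta=\zeta(10)-1$, we get
\begin{equation}\label{eq:theta}
\theta\,\rhoinf(B)\le\rhoinf(A\setminus B)\le\rhosup(A\setminus B)
\le\theta\,\rhosup(B).
\end{equation}
If $B$ has a density, then \eqref{eq:theta} gives
$\rho(A)=(1+\theta)\rho(B)$. If $A$ has a density, then
\[
\rhosup(B)-\rhoinf(B)=\rhosup(A\setminus B)-\rhoinf(A\setminus B)
\le\theta\bigl(\rhosup(B)-\rhoinf(B)\bigr).
\]
Since $\theta<1$, this forces $B$ to have a density, and we are in the
previous case.
\end{proof}

The last step is a folklore substitute for M\"obius inversion, familiar from
the density of coprime pairs of integers.

\section{Global densities for elliptic curves}\label{sec:global}

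\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equations with $\Delta\ne0$ have density~$1$. So
Theorem~\ref{thm:zeta10}, applied to the set of all elliptic curves,
gives~(1). It also reduces the last sentence of the theorem to parts
(1)--(4).

Let $\a\in\W$ with $\Delta\ne0$. The integer $n$ of
Proposition~\ref{prop:decomp} satisfies $n^4\mid c_4$ and $n^{12}\mid\Delta$.
Hence $\a$ is automatically minimal if $\gcd(c_4,\Delta)=1$ or if $\Delta$ is
square-free. By~(F4), the sets in (2)--(4) are therefore cut out, up to
equations with $\Delta=0$, by the following conditions at the primes~$p$.
Their densities are given by Proposition~\ref{prop:local}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lll}
\hline
\text{Case}&\text{Condition at }p&\text{Density}\\
\hline
\text{(2), and (3) for }p\notin S\quad&p\nmid\gcd(c_4,\Delta)\quad&1-1/p^2\\
\text{(3) for }p\in S&p\nmid\Delta&1-1/p\\
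\text{(4)}&p^2\nmid\Delta&1-2/p^2+1/p^3\\
\hline
\end{array}
\]
The proof of Proposition~\ref{prop:local} showed that $p\mid\gcd(c_4,\Delta)$
implies $p^2\mid\Delta$. Thus, for $p\notin S$, the condition at $p$ holds in
every case as soon as $p^2\nmid\Delta$, and Proposition~\ref{prop:product}
applies. The products are as stated, because $\prod_p(1-p^{-2})=1/\zeta(2)$
and $(1-p^{-1})/(1-p^{-2})=p/(p+1)$.
\end{proof}

\begin{rmk}
The product in (4) is the carefree constant $0.428249\ldots$~\cite{OEIS}. The
two densities in that case are therefore about $42.82\%$ and $42.87\%$,
slightly below the decimal approximations printed in~\cite{CS}. The exact
formulas agree.
\end{rmk}

\end{document}
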